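\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\Oh}{\mathcal O}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{ingredient}{Ingredient}
\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newcommand{\QED}{\unskip\nobreak\quad\ensuremath{\mathrm{QED}}}

\title{The Reid--Tai gap for Calabi--Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if the quotient of a smooth projective 3-fold with $K\equiv0$ by a finite group is uniruled, then some nontrivial element has age at most $6/7$ at a fixed point. This bound is sharp. For arbitrary noncanonical klt Calabi--Yau 3-folds we lower the bound on the minimal log discrepancy from $12/13$ to $9/10$, and we construct an example with minimal log discrepancy $7/8$.
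\end{abstract}

\section{Introduction}

All varieties are defined over $\C$. We write $\mld(X)$ for the least log discrepancy of an exceptional divisor over $X$, so that $X$ is canonical exactly when $\mld(X)\ge1$.

\begin{definition}
A {\em klt Calabi--Yau 3-fold} is a normal projective 3-fold $X$ with klt singularities and $K_X\equiv0$. Its {\em index} $I$ is the least positive integer with $IK_X\sim0$; it exists by \cite{N}, Corollary~V.4.9.

If an automorphism of finite order of a smooth 3-fold has eigenvalues $\exp(2\pi iv_j)$ at a fixed point, with $0\le v_j<1$, then its {\em age} there is $v_1+v_2+v_3$.
\end{definition}

A klt Calabi--Yau 3-fold is uniruled if and only if it is not canonical. How close to canonical can a uniruled one be? Jiang \cite{J} proved that there is a gap below 1. He used it to bound the index, and to complete the proof, begun in \cite{CDHJS}, that rationally connected Calabi--Yau 3-folds are bounded up to flops. His gap is a local statement. Liu and Xiao \cite{LX} found its optimal local form $\mld\le12/13$, attained by $\frac1{13}(3,4,5)$, and Liu and Luo \cite{LL} showed that the next accumulation point below 1 is $5/6$. As far as we know, no better bound than $12/13$ has been given for Calabi--Yau 3-folds themselves, even for the finite quotients studied by Koll\'ar and Larsen \cite{KL}.

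Our first result answers the question for such quotients.

\begin{thm}\label{thm!quot}
Let $Z$ be a smooth projective 3-fold with $K_Z\equiv0$, and $G$ a finite group of automorphisms of $Z$. If $Z/G$ is uniruled, then some nontrivial element of $G$ has age at most $6/7$ at one of its fixed points. The constant $6/7$ is sharp.
\end{thm}

Without the assumption that $X$ is a quotient of a smooth 3-fold, the answer is different.

\begin{thm}\label{thm!gen}
Every noncanonical klt Calabi--Yau 3-fold has $\mld(X)\le9/10$. There is one with $\mld(X)=7/8$.
\end{thm}

We deduce Theorem~\ref{thm!quot} from the next statement. A point of $X$ is {\em 1-complementary} if some analytic neighbourhood $U$ carries a divisor $S\in|{-}K_U|$ with $(U,S)$ log canonical. Toric singularities have this property.

\begin{thm}\label{thm!comp}
Let $X$ be a klt Calabi--Yau 3-fold with $6/7<\mld(X)<1$ whose noncanonical points are 1-complementary. Then $I=8$ or $9$, and $\mld(X)=1-1/I$.
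\end{thm}

We do not determine the best constant in Theorem~\ref{thm!gen}: it lies between $7/8$ and $9/10$. Nor do we know whether $I=9$ occurs in Theorem~\ref{thm!comp}.

The method is Riemann--Roch with baskets, which Kawamata \cite{Ka2} and Morrison \cite{Mo} applied to canonical Calabi--Yau 3-folds. When $\mld(X)$ is close to 1, a terminal model of $X$ behaves numerically like a Fano 3-fold whose first six anti-plurigenera vanish, and few baskets allow this. We find them by the methods of Fletcher \cite{F} and Chen and Chen \cite{CC}. We then subtract an exceptional divisor and apply Riemann--Roch again, as Kawakita \cite{Kk} and Jiang \cite{J} do locally. No computer calculation is needed.

Section~\ref{sec!ex} gives the examples. Section~\ref{sec!RR} collects five numerical ingredients, and section~\ref{sec!pf} combines them to prove the theorems.

\section{Examples}\label{sec!ex}

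\paragraph{A Jacobian}
The group $\mu_7$ acts on the Jacobian $Z$ of $y^2=x^7+1$ with weights $(1,2,3)$ at every fixed point. The ages of its nontrivial elements are $6,12,11,10,9,15$ divided by 7. So this classical quotient is uniruled and has minimal log discrepancy $6/7$, which gives the sharpness in Theorem~\ref{thm!quot}.

\paragraph{Four quadrics}
Let $\mu_8$ act on $\PP^7$, with coordinates $u,v,x_2,\dots,x_7$, trivially on $u,v$ and with weight $i$ on $x_i$. Define $Z$ by general quadrics
\[
\begin{array}{ll}
F_0\in\langle uv,\ v^2,\ x_4^2,\ x_2x_6,\ x_3x_5\rangle, &
F_2\in\langle ux_2,\ vx_2,\ x_5^2,\ x_3x_7,\ x_4x_6\rangle,\\[2pt]
F_4\in\langle vx_4,\ x_2^2,\ x_6^2,\ x_5x_7\rangle, &
F_6\in\langle ux_6,\ vx_6,\ x_3^2,\ x_7^2,\ x_2x_4\rangle.
\end{array}
\]
We show that $X=Z/\mu_8$ is a klt Calabi--Yau 3-fold with $\mld(X)=7/8$.

First, $Z$ is smooth away from the coordinate point $P=P_u$. Consider the torus stratum on which a set $\Sigma$ of coordinates is nonzero and the rest vanish. The quadrics that are not identically zero on it cut it transversally, by Bertini. So assume that some $F_i$ vanishes identically on it. By inspection, any $j\le4$ coordinates other than $u$ support monomials from at least $j$ of the four lists. Hence $Z$ misses the stratum if $u\notin\Sigma$. If $u\in\Sigma$, it meets the stratum in a finite set that is independent of the coefficients of the vanishing $F_i$.

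In the latter case, each vanishing $F_i$ contains the product of a coordinate in $\Sigma$ and a coordinate $y_i\notin\Sigma$, with the $y_i$ distinct. Indeed, take $y_0=v$, $y_2=x_2$, $y_6=x_6$, and take $y_4$ from $vx_4$ or $x_5x_7$. (If $y_4=v$ then $x_4\in\Sigma$, so $F_0$ does not vanish identically.) This is possible unless $\Sigma\subset\{u,x_3\}$, and then $F_6$ leaves only $P$. So the Jacobian matrix has rank 4 away from $P$.

Next we find the other singularities of $X$. The involution in $\mu_8$ has no fixed points on $Z$ in the plane $\langle x_3,x_5,x_7\rangle$. At its fixed points other than $P$, the functions $x_3,x_5,x_7$ give local coordinates. The resulting singularities are $\frac12(1,1,1)$, $\frac14(1,1,3)$ or $\frac18(3,5,7)$, all terminal. In particular $Z\to X$ is \'etale in codimension 1 and $K_X\equiv0$.

At $P$ we eliminate $v,x_2,x_6$ using $F_0,F_2,F_6$. With $x_i$ given weight $i$, the equation $F_4$ becomes
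\[
ax_5x_7+bx_3^4+cx_4^3+c'x_3x_4x_5+(\text{terms of weight}>12),\qquad abc\ne0,
\]
in $\frac18(3,4,5,7)$. Let $Y$ be the blowup with weights $\frac18(3,4,5,7)$. Its exceptional divisor $E$ is a quasismooth surface of degree 12 in $\PP(3,4,5,7)$, of log discrepancy $(19-12)/8=7/8$. The singularities of $Y$ along $E$ are the terminal points $\frac15(2,3,4)$ and $\frac17(6,3,4)$, and $(Y,E)$ is log canonical. So every divisor exceptional over $Y$ has log discrepancy greater than $7/8$ with respect to $(Y,\frac18E)$. Thus $\mld(X)=7/8$.

\section{Riemann--Roch on a terminal model}\label{sec!RR}

Throughout this section $X$ is a klt Calabi--Yau 3-fold with $6/7<\mld(X)<1$. A klt surface singularity that is not Du Val has minimal log discrepancy at most $2/3$. So $X$ is Gorenstein and canonical outside a finite set. Log discrepancies over a point of local index $r$ lie in $\frac1r\Z$, so every noncanonical point has $r\ge8$.

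\subsection{Euler characteristics}

\begin{ingredient}[Cohomology of $X$]\label{ing!X}
For all $m\in\Z$ we have $H^1(X,mK_X)=H^2(X,mK_X)=0$. Hence $e(m):=\chi(X,-mK_X)$ equals $1$ if $I\mid m$, equals $-1$ if $I\mid m+1$, and is $0$ otherwise.
\end{ingredient}

Let $\widetilde X\to X$ be the index 1 cover. It is canonical with trivial canonical class. The group $\mu_I$ acts freely outside a finite set, and faithfully on the volume form. By Serre duality it is enough to prove that $q=h^1(\Oh_{\widetilde X})$ is zero.

Suppose not. By \cite{Ka1}, Theorem~8.3, the Albanese map $\widetilde X\to A$ is a fibre bundle that becomes a product after a finite \'etale base change. Let $g$, of order $r\ge8$, generate the stabiliser of a point $x$ over a noncanonical point.

No nontrivial power of $g$ fixes a nonzero vector field on $A$. Otherwise we could lift the field near $x$ and average it, and the integral curve through $x$ would be pointwise fixed. So the eigenvalues of $g$ on $H^1(A,\Q)$ are primitive $r$th roots of unity, and $\varphi(r)\mid2q$. Since $\varphi(r)\ge4$, we have $q\ge2$. If $q=2$, then $g$ acts with order $r$ on the elliptic fibre through $x$ and fixes $x$, which is impossible.

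So $\widetilde X=A$ and $r\in\{9,14,18\}$. A power of $g$ has order 7 or 9, and its three eigenvalues together with their conjugates are the six primitive roots of that order. Up to the choice of generator, its type is $\frac17(1,2,3)$, $\frac19(1,2,4)$, $\frac17(1,2,4)$ or $\frac19(1,4,7)$. The first two give $\mld(X)\le6/7$, and the last two are not faithful on the volume form. \QED

\begin{notn}\label{notn}
Let $f\colon Y\to X$ be a relative minimal model of a resolution. Thus $Y$ is $\Q$-factorial and terminal, and $K_Y$ is $f$-nef. Write
\[
K_Y+N=f^*K_X,\qquad B=-K_Y\equiv N,\qquad h(m)=\chi(Y,mB).
\]
The divisor $N$ is effective, nonzero and contracted to points, and $IN$ is integral. Its largest coefficient $\nu$ satisfies $1/I\le\nu\le1-\mld(X)<1/7$.
\end{notn}

We use Kawamata--Viehweg vanishing in this form: if $(Y,\Gamma)$ is klt, $D$ is a Weil divisor and $D-K_Y-\Gamma$ is $f$-nef, then $R^if_*\Oh_Y(D)=0$ for $i>0$.

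\begin{ingredient}[Anti-plurigenera]\label{ing!h}
We have $B^3>0$, $h(0)=1$, and $H^1(Y,mB)=0$ for $m\ge1$. If $m\ge1$ and $(m+1)\nu<1$, then $h(m)=0$. In particular $h(1)=\dots=h(6)=0$.
\end{ingredient}

On the relative canonical model of $Y$ over $X$, the canonical class is relatively ample and the image of $N$ is nonzero. So $B^3=K_Y^2N>0$. Also $h(0)=e(0)=1$, because $X$ has rational singularities.

Put $n=m+1\ge2$. The sheaf $\Oh_Y(nK_Y)$ has no higher direct images, and its direct image has finite colength in $\Oh_X(nK_X)$. So $H^2(Y,nK_Y)=0$, and dually $H^1(Y,mB)=0$. If $n\nu<1$, then the colength is zero and $n<I$. In that case $h(m)=-\chi(X,nK_X)=0$. \QED

\subsection{The basket}

Let $\cB$ be the basket of $Y$, in the sense of \cite{YPG}. We write $Q=(b,r)$ for a point $\frac1r(1,-1,b)$, where $b$ and $r$ are coprime and $0<b\le r/2$. Any Weil divisor on $Y$ is locally a multiple of $B$, by \cite{Ka3}, Corollary~5.2. Subtracting two instances of Reid's formula gives the following.

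\begin{thm}[\cite{YPG}, Theorem 10.2 and Corollary 10.3]
Let $D$ be a Weil divisor on $Y$, with $D\sim i_QB$ near the singularity that gives rise to $Q\in\cB$. Then
\begin{equation}\label{eq!RR}
\chi(D)-\chi(D-B)=\frac12BD^2+2\chi(\Oh_Y)-\sum_{\cB}\frac{\overline{i_Qb}\,(r-\overline{i_Qb})}{2r},
\end{equation}
where the bar denotes the least nonnegative residue modulo $r$.
\end{thm}

For a function $\psi$ on $\Z$, put
\[
\Delta\psi(m)=\psi(m+1)-3\psi(m)+3\psi(m-1)-\psi(m-2).
\]
Let $\|x\|$ be the distance from $x$ to $r\Z$, and define the even periodic function
\[
T_Q(m)=\max\{b-\|mb\|,\,0\}.
\]
The second difference in $m$ of $\overline{mb}(r-\overline{mb})/2r$ is $T_Q(m)-b^2/r$. So if $D\sim k_QB$ locally and $\psi(m)=\chi(mB-D)$, then (\ref{eq!RR}) gives
\[
\Delta\psi(m)=B^3+\sum b^2/r-\sum T_Q(m-k_Q).
\]
Take $D=0$ and $m=1$, and use $h(-1-m)=-h(m)$ and $T_Q(1)=0$. This evaluates the constant term.

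\begin{ingredient}[Difference equation]\label{ing!diff}
We have $B^3=4-\sum_\cB b^2/r$. For $D$, $k_Q$ and $\psi$ as above,
\[
\sum_\cB T_Q(m-k_Q)=4-\Delta\psi(m).
\]
\end{ingredient}

Write $t_m=\sum T_Q(m)$. Then $t_0=10$, $t_2=5$ and $t_3=t_4=t_5=4$. Following \cite{CC}, express each $(b,r)$ as a nonnegative integral combination of two consecutive vectors among
\[
(1,2),\ (2,5),\ (1,3),\ (1,4),\ (1,5),\ (1,6),\ (0,1).
\]
Let $n_1,\dots,n_7$ be the total coefficients over $\cB$. For $0\le m\le5$, the value $T_Q(m)$ is linear in $(b,r)$ on each of these cones. Therefore
\begin{gather*}
n_1+n_2=5,\qquad n_2+n_3=4,\qquad n_1+n_4=4,\qquad 2n_2+n_5=4,\\
n_1+2n_2+n_3+n_4+n_5+n_6=10.
\end{gather*}
The only nonnegative integral solution is $(n_1,\dots,n_6)=(3,2,2,1,0,0)$, and then $n_7=0$ as well.

Say that $Q$ has {\em type} I, II or III if $b/r$ lies in the open interval $(\frac25,\frac12)$, $(\frac13,\frac25)$ or $(\frac14,\frac13)$ respectively.

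\begin{ingredient}[Possible baskets]\label{ing!basket}
The points of $\cB$ are among those of Table~\ref{tab!points}, and their coefficient vectors sum to $(3,2,2,1)$. At least one has type I or III.

If $h(7)=h(8)=0$, then $\cB$ is one of the last two baskets of Table~\ref{tab!baskets}, and $h(9)=1$.
\end{ingredient}

The first sentence has just been proved. If no point has type I or III, then Cauchy--Schwarz gives $\sum b^2/r\ge\frac32+\frac14+\frac{6^2}{16}=4$, contrary to $B^3>0$.

From Table~\ref{tab!points}, $t_6$ is 5 minus the number of points of type I or III, where $(7,16)$ counts twice. As $h(7)=4-t_6$, this number is 1 exactly when $h(7)=0$. In that case $h(8)=4-t_7$ is the number of points of type II. So $h(7)=h(8)=0$ leaves the six baskets of Table~\ref{tab!baskets}. Only the last two have $B^3>0$, and both have $h(9)=4-t_8=1$. \QED

\begin{table}[ht]
\[
\begin{array}{cccll}
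Q & \text{type} & \text{coefficients} & T_Q(0),T_Q(1),\dots & W_Q(0),W_Q(1),\dots\\
\hline\hline
(1,2) & & (1,0,0,0) & 10 & 00\\
(1,3) & & (0,0,1,0) & 100 & 000\\
\hline
(1,4) & & (0,0,0,1) & 1000 & 1100\\
(2,7) & \text{III} & (0,0,1,1) & 2001100 & 1101100\\
(3,10) & \text{III} & (0,0,2,1) & 3002101200 & 1101101100\\
\hline
(2,5) & & (0,1,0,0) & 20110 & 01000\\
(3,7) & \text{I} & (1,1,0,0) & 3021120 & 0101000\\
(4,9) & \text{I} & (2,1,0,0) & 403122130 & 010101000\\
(5,11) & \text{I} & (3,1,0,0) & 50413223140 & 01010101000\\
(3,8) & \text{II} & (0,1,1,0) & 30120210 & 01001000\\
(4,11) & \text{II} & (0,1,2,0) & 40130220310 & 01001001000\\
\hline
(5,12) & \text{I} & (1,2,0,0) & 503214041230 & 020100102000\\
(7,16) & \text{I} & (3,2,0,0) & 7052341606143250 & 0202010010202000\\
(5,13) & \text{II} & (0,2,1,0) & 5023041140320 & 0200101002000\\
\hline
\end{array}
\]
\caption{Possible basket points. Each digit is one value, and one period is shown. The function $W_Q$ is defined in section~\ref{sec!large}.\label{tab!points}}
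\end{table}

\begin{table}[ht]
\[
\begin{array}{lc}
\quad\text{Basket }\cB & B^3\\
\hline\hline
3\times(1,2),\ 2\times(2,5),\ (1,3),\ (2,7) & -1/210\\
3\times(1,2),\ 2\times(2,5),\ (3,10) & 0\\
2\times(1,2),\ (3,7),\ (2,5),\ 2\times(1,3),\ (1,4) & -1/420\\
2\times(1,2),\ (5,12),\ 2\times(1,3),\ (1,4) & 0\\
(1,2),\ (4,9),\ (2,5),\ 2\times(1,3),\ (1,4) & 1/180\\
(5,11),\ (2,5),\ 2\times(1,3),\ (1,4) & 7/660\\
\hline
\end{array}
\]
\caption{Baskets with $h(1)=\dots=h(8)=0$\label{tab!baskets}}
\end{table}

\subsection{The exceptional divisor}

Let $E=\lfloor14N\rfloor$, which is reduced because $\nu<1/7$. From now on $k_Q$ denotes its local class, so that $E\sim k_QB$ locally. For $P\in f(E)$, let $E_P$ and $\cB_P$ be the parts of $E$ and $\cB$ over $P$.

\begin{ingredient}[Twisting by $E$]\label{ing!E}
Suppose that the noncanonical points of $X$ are 1-complementary. Then $\chi(mB-E)=e(m)$ for $1\le m\le13$. For each $P\in f(E)$, the sum
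\[
\sum_{\cB_P}\bigl(T_Q(m)-T_Q(m-k_Q)\bigr)
\]
is $1$ for $m=2$ and $0$ for $m=3,4,5$. It is also $0$ for $m=6$ if $h(7)=e(7)$.
\end{ingredient}

Pull back a local complement $K_U+S$ to $Y$. The resulting boundary is integral and at least $N$, so it contains $\Supp N$. Thus $(Y,\Supp N)$ is log canonical, and $(Y,\{14N\})$ is klt. Now
\[
mB-E-K_Y-\{14N\}\equiv(13-m)K_Y,
\]
so $\Oh_Y(mB-E)$ has no higher direct images for $m\le13$. For $m\ge1$, a local section of $-mK_X$ is a section of $mB$ whose divisor is integral and at least $mN$. So
\[
f_*\Oh_Y(mB-E)=f_*\Oh_Y(mB)=\Oh_X(-mK_X),
\]
and the first claim follows.

Let $1\le m\le13$. The higher direct images of $\Oh_Y(mB)$ are supported on the finite set $f(E)$. Since $H^1(Y,mB)=0$ and $H^2(X,-mK_X)=0$, the Leray spectral sequence gives $R^1f_*\Oh_Y(mB)=0$. Hence
\[
\phi_P(m):=\chi(mB)-\chi(mB-E_P)
\]
is the length of $R^2f_*\Oh_Y(mB)$ at $P$. These nonnegative numbers sum over $P$ to $h(m)-e(m)$. So they vanish for $1\le m\le6$, and for $m=7$ if $h(7)=e(7)$. Also $\phi_P(0)=1$, because $Rf_*\Oh_Y(-E_P)$ is the ideal sheaf of $P$. By Ingredient~\ref{ing!diff}, the sum in the statement is $-\Delta\phi_P(m)$. \QED

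\section{Proofs of Theorems \ref{thm!quot}--\ref{thm!comp}}\label{sec!pf}

\subsection{The general bound and small index}

\paragraph{Proof of Theorem \ref{thm!gen}}
If $9/10<\mld(X)<1$, then $\nu<1/10$. Ingredient~\ref{ing!h} gives $h(7)=h(8)=h(9)=0$, contrary to Ingredient~\ref{ing!basket}. The example is in section~\ref{sec!ex}. \QED

\paragraph{Theorem \ref{thm!comp} when $I\le14$}
Here $I\nu$ is a positive integer less than 2, so $\nu=1/I$ and $\mld(X)=1-1/I$. Then $h(m)=0$ for $1\le m\le I-2$, so $8\le I\le10$ by Ingredient~\ref{ing!basket}.

Suppose $I=10$. Then $E=10N\sim10B$, and $\cB$ is one of the last two baskets of Table~\ref{tab!baskets}. The quantity $T_Q(2)-T_Q(2-10)$ is 3 at the point $(4,9)$ or $(5,11)$, is $-1$ at $(1,4)$, and is 0 elsewhere. The first of these points has $k_Q\ne0$, so it belongs to some $\cB_P$. The sum over that $\cB_P$ is at least 2, contrary to Ingredient~\ref{ing!E}.

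\subsection{Excluding large index}\label{sec!large}

To finish Theorem~\ref{thm!comp}, suppose that $I\ge15$. Then $e(m)=0$ for $1\le m\le13$, so Ingredients \ref{ing!diff} and \ref{ing!E} give
\begin{equation}\label{eq!four}
\sum_\cB T_Q(m-k_Q)=4\qquad\text{for }3\le m\le12.
\end{equation}
We first eliminate the points of index 2 and 3. If $Q$ has coefficient vector $(a_1,\dots,a_4)$, put
\begin{multline*}
W_Q(m)=3a_1+5a_2+2a_3+2a_4\\
-T_Q(m)-2T_Q(m+1)-2T_Q(m+2)-T_Q(m+3).
\end{multline*}
The values are in Table~\ref{tab!points}. The constant terms sum to 25 over $\cB$, so
\begin{equation}\label{eq!one}
\sum_\cB W_Q(m-k_Q)=1\qquad\text{for }m\in J=\{3,\dots,9\}.
\end{equation}

Let $R$ be the unique point of $\cB$ with $a_4=1$. No point has $a_2=2$. Indeed, any seven consecutive values of $W_{(5,12)}$ or $W_{(7,16)}$ include a 2. For $(5,13)$, the only run of seven without a 2 is $0010100$, and the complementary run $1101011$ does not occur in any $W_R$.

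So there are exactly two points $Q_1,Q_2$ with $a_2=1$. Call $m$ a {\em mark} of $Q_i$ if $W_{Q_i}(m-k_{Q_i})=1$, and a {\em hole} if $W_R(m-k_R)=0$. Equation (\ref{eq!one}) says that, inside $J$, the marks of $Q_1$ and $Q_2$ partition the holes. The table shows:
\begin{itemize}
\item No two holes differ by 2, and two holes differ by 5 only if $R=(1,4)$.
\item Consecutive marks differ by 5 for $(2,5)$, by 2 or 5 for type I, and by 3 or 5 for type II.
\item A point of type I has at least two marks in $J$.
\end{itemize}

\paragraph{The case $R\ne(1,4)$}
By these observations neither $Q_i$ has type I. A point $(2,5)$ has exactly one mark in $J$, which must be 5, 6 or 7.

If $R=(3,10)$, then both $Q_i$ are $(2,5)$. So the holes in $J$ are exactly $\{5,6\}$ or $\{6,7\}$. But adjacent holes $p,p+1$ come with holes at $p-3$ and $p+4$, and one of these is in $J$.

If $R=(2,7)$, then $J$ has three holes, so the $Q_i$ are $(2,5)$ and $(3,8)$. The two marks of $(3,8)$ in $J$ differ by 3, so the holes are $\{5,6,9\}$ or $\{3,6,7\}$. The symmetry $m\mapsto15-m$ of (\ref{eq!four}) exchanges these, so consider the first. Then $k_Q=0,4,5$ for $(2,7),(2,5),(3,8)$ respectively. These points contribute 2 to (\ref{eq!four}) at $m=3$, and 3 at $m=5$. The remaining points have index 2 and contribute equally at $m=3$ and $m=5$. This is a contradiction.

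\paragraph{The case $R=(1,4)$}
By Ingredient~\ref{ing!basket} we may take $Q_1=(b_1,r_1)$ to be of type I. It has two marks in $J$ at distance 5. They are $c-4$ and $c+1$, where $c\equiv k_{Q_1}\bmod r_1$ and $c\in\{7,8\}$. The holes in $J$ are then $c-4,c-3,c,c+1$, and $k_R\equiv c-2$. So $Q_2=(b_2,r_2)$ has marks $c-3$ and $c$, and is of type II.

At one of the two values $m=c\pm4$ we have $T_{Q_2}(m-k_{Q_2})=b_2$, and $T_{Q_1}(\pm4)=b_1-2$. Hence (\ref{eq!four}) forces $b_1=b_2=3$. At $m=c-3$ the points $Q_1,Q_2,R$ contribute only 1 to (\ref{eq!four}), so each of the three remaining points must contribute 1. This determines all the data:
\[
\begin{array}{c|ccccc}
Q & (3,7) & (3,8) & (1,4) & 2\times(1,2) & (1,3)\\
\hline
k_Q & c & c-4 & c-2 & c-3 & c-3
\end{array}
\]
For this basket $B^3=1/168$ and $h(7)=0$.

Suppose $c=8$. The values of $T_Q(m)-T_Q(m-k_Q)$ at $m=2,4,6$ are, in the order above,
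\[
(2,0,-2),\quad(0,-3,0),\quad(-1,1,-1),\quad2\times(1,1,1),\quad(-1,0,1).
\]
By Ingredient~\ref{ing!E}, they sum to $(1,0,0)$ over the set $\cB_P$ that contains $(3,8)$. The middle entry forces $\cB_P$ to contain $(1,4)$ and both points $(1,2)$. But then the first and last entries of the sum add up to 2, a contradiction.

Suppose $c=7$. Apply (\ref{eq!RR}) to $D=7B-E$. The left side is zero, and the basket terms add up to $1+\frac12+\frac14+\frac14=2$. Therefore
\[
B(E-7N)^2=0.
\]
Consider the form $(D,D')=BDD'$ on divisors supported in $\Supp N$. Since $-B$ is $f$-nef, it is positive semidefinite by the Hodge index theorem, and it is nonpositive on pairs of distinct prime divisors. Write $E-7N=D_+-D_-$, with $D_\pm$ effective and without common components. In
\[
0=(D_+,D_+)+(D_-,D_-)-2(D_+,D_-)
\]
each of the three terms is nonnegative. So $D_+$ and $D_-$ lie in the kernel of the form, and $K_Y^2D_\pm=(N,D_\pm)=0$. As $\nu<1/7$, every component of $N$ occurs in $D_+$ or $D_-$. Moreover $K_Y^2$ is nonnegative on each component. Hence $B^3=K_Y^2N=0$, a contradiction. This proves Theorem~\ref{thm!comp}. \QED

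\subsection{Quotients}

We use the following part of the classification of Ishida and Iwashita.

\begin{thm}[\cite{II}]\label{thm!II}
Let $\frac1n(a_1,a_2,a_3)$ be a canonical cyclic quotient singularity of index at least 3, given by a faithful action without reflections. Then either $a_i+a_j\equiv0\bmod n$ for some $i\ne j$, or it is $\frac19(1,4,7)$, up to permutation and choice of generator.
\end{thm}

\paragraph{Proof of Theorem \ref{thm!quot}}
Suppose that $Z/G$ is uniruled and that all nontrivial elements have age greater than $6/7$ at all their fixed points. There are no reflections, since a reflection has a nontrivial power of age at most $1/2$. So $Z/G$ is a klt Calabi--Yau 3-fold, and it is not canonical. By the Reid--Tai criterion, some $g\ne1$ has age less than 1 at a fixed point. Let $v=(v_1,v_2,v_3)$ be its vector of exponents there, with $v_1\le v_2\le v_3$.

The quotient $X=Z/\langle g\rangle$ has toric singularities and $6/7<\mld(X)<1$. By Theorem~\ref{thm!comp} its index $I$ is 8 or 9, so $\age(v)=1-1/I$.

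Let $2\le k\le6$. The fractional parts of $\age(kv)$ and $\age(-kv)$ are $1-k/I$ and $k/I$. Both are less than $6/7$, so both ages exceed 1. Their sum is at most 3, so no $kv_i$ is an integer and $\sum\lfloor kv_i\rfloor=k-2$. (Equations of this kind are used systematically in \cite{LX}, \cite{LL}.) The cases $k=2,3,4,6$ give
\begin{equation}\label{eq!v}
\tfrac16<v_1<\tfrac14<v_2<\tfrac13<v_3<\tfrac12.
\end{equation}

Suppose $I=8$. The multiples of $2v$ have ages in $\frac14\Z$, so $2v$ generates a canonical singularity of index 4. Theorem~\ref{thm!II} and (\ref{eq!v}) give $v_1+v_2=\frac12$ and $v_3=\frac38$. Then $8v\equiv(\alpha,-\alpha,0)$ with $\alpha\notin\Z$. The elements $3v+8jv$ have third coordinate $\frac18$, and their first two coordinates sum to $\frac12$ modulo 1. For some $j$ the first coordinate lies in $[0,\frac12]$. That element has age $5/8$, a contradiction.

Suppose $I=9$. Now $3v$ generates a canonical singularity of index 3. If it is $\frac19(1,4,7)$, then $v$ has denominator 27 and numerators prime to 3, and (\ref{eq!v}) forces $v=\frac1{27}(5,8,11)$.

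Otherwise Theorem~\ref{thm!II} gives $v_1=\frac29$ and $v_2+v_3=\frac23$, so $9v\equiv(0,\alpha,-\alpha)$. If $\alpha$ has order at least 3 in $\Q/\Z$, then some $2v+9jv$ has second coordinate in $[0,\frac13]$, and so has age $7/9$. Hence $18v_2\in\Z$, and $v=\frac1{18}(4,5,7)$.

In these two cases $11v$ is $\frac1{27}(1,7,13)$ or $\frac1{18}(8,1,5)$, and both have age $7/9$. This contradiction proves the bound. Sharpness was shown in section~\ref{sec!ex}. \QED

\end{document}
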